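\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{keylem}{Key Lemma}

\newcommand{\cH}{\mathcal H}

\title{Packing numbers and the correspondence chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with correspondence chromatic number $k$ has fractional list packing number at most $256k$. Thus, for all lists of size $m\ge 256k$, some random proper colouring gives each vertex each of its colours with probability exactly $1/m$. This bound is optimal up to the constant, and it establishes a common consequence of the List Packing Conjecture and the Correspondence Packing Conjecture. For arbitrary correspondence-covers of regular graphs, we lower the known bound on the fractional packing number from $O(k\log k)$ to $O(k\sqrt{\log k\log\log k})$. We also prove the Correspondence Packing Conjecture for balanced complete multipartite graphs with parts of at most logarithmic size, by showing that their correspondence chromatic number is linear in their order. Neither conjecture is settled here in general.
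\end{abstract}

\section{Introduction}

This note is motivated by the work of Cambie, Cames van Batenburg and Zhu~\cite{CCZ}, who bound packing numbers in terms of arboricity and deduce optimal flexibility results. We look for such bounds in terms of the number of colours needed for a \emph{single} colouring. Graphs are finite and simple throughout.

We use the setting of Dvo\v r\'ak and Postle~\cite{DP}. A \emph{correspondence-cover} $\cH=(L,H)$ of a graph $G$ consists of pairwise disjoint lists $L(v)$ and a graph $H$ on their union. Each list is a clique of $H$. The edges of $H$ between $L(u)$ and $L(v)$ form a matching, which is empty unless $uv\in E(G)$. The cover is \emph{$k$-fold} if all lists have size $k$, and a \emph{subcover} is obtained by deleting colours. A \emph{partial colouring} is an independent set of $H$, and it is a \emph{colouring} if it meets every list. The \emph{correspondence chromatic number} $\chi_c(G)$ is the least $k$ for which every $k$-fold cover has a colouring. A list-assignment gives a cover by matching equal colours. Restricting to those covers defines the list chromatic number $\chi_\ell(G)\le\chi_c(G)$.

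A \emph{packing} of a $k$-fold cover is a partition of $V(H)$ into $k$ colourings. A \emph{fractional packing} is a random colouring that contains every vertex of $H$ with probability $1/k$. The least $k$ for which these always exist are denoted by $\chi_c^\star(G)$ and $\chi_c^\bullet(G)$. Their analogues for list-assignments are $\chi_\ell^\star(G)$ and $\chi_\ell^\bullet(G)$. These parameters are due to Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK,CCDK2}. Their \emph{List Packing Conjecture} and \emph{Correspondence Packing Conjecture}~\cite{CCDK} assert, respectively, that
$$\chi_\ell^\star(G)=O(\chi_\ell(G))\qquad\text{and}\qquad \chi_c^\star(G)=O(\chi_c(G)).$$

Towards the first, Zhang~\cite{Zhang} recently proved that $\chi_\ell^\star(G)\le\max\{\chi_\ell(G),21\}^{33}$. Towards the second, $\chi_c^\star(G)$ is at most twice the degeneracy when $G$ has an edge~\cite{CCDK}, and Bernshteyn~\cite{Bernshteyn} showed that the degeneracy is $O(k\log k)$ for $k=\chi_c(G)$. So all four packing numbers are $O(k\log k)$. As far as we know, the logarithm had not been removed for general graphs even for $\chi_\ell^\bullet$, where either conjecture predicts a linear bound. Our main result removes it.

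\begin{theorem}\label{thm:main}
Every graph $G$ satisfies
$$\chi_\ell^\bullet(G)\le 256\,\chi_c(G).$$
\end{theorem}

Complete graphs show that this is optimal up to the constant, which we have not tried to optimize. There is no assumption on the order or the degrees of $G$.

The theorem can be phrased in the language of Dvo\v r\'ak, Norin and Postle~\cite{DNP}. A graph is \emph{weighted $\varepsilon$-flexible} with respect to a list-assignment if some random colouring gives each vertex each of its colours with probability at least $\varepsilon$. For lists of size $m$, no value above $1/m$ is possible.

\begin{corollary}\label{cor:flex}
For every $m\ge256\,\chi_c(G)$, the graph $G$ is weighted $1/m$-flexible with respect to every $m$-list-assignment.
\end{corollary}

For arbitrary covers we obtain a bound that involves the maximum degree $\Delta$. It is known that lists of size $(1+o(1))\Delta$ suffice for a packing~\cite{ZhangOre}. Our second result shows that $\chi_c^\bullet(G)=o(\Delta)$ as soon as $\chi_c(G)=o(\Delta)$.

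\begin{theorem}\label{thm:covers}
Let $G$ have maximum degree $\Delta$, and put $M=\max\{2,\Delta/\chi_c(G)\}$. Then
$$\chi_c^\bullet(G)=O\bigl(\chi_c(G)\sqrt{M\log M}\bigr).$$
\end{theorem}

\begin{corollary}\label{cor:regular}
Every regular graph $G$ with $\chi_c(G)=k\ge3$ satisfies
$$\chi_c^\bullet(G)=O\bigl(k\sqrt{\log k\log\log k}\bigr).$$
\end{corollary}

Our last result concerns integral packings. Let $K_{r*q}$ be the complete multipartite graph with $q\ge2$ parts of size $r\ge2$. It has $n=rq$ vertices, and Alon~\cite{Alon} showed that its list chromatic number is only $\Theta(n\log r/r)$. In the correspondence setting this saving disappears when $r$ is small.

\begin{theorem}\label{thm:multi}
If $n=rq\ge2^{r+1}$, then $\chi_c(K_{r*q})>n/8$, and hence $\chi_c^\star(K_{r*q})<16\,\chi_c(K_{r*q})$.
\end{theorem}

These results fall short of the two conjectures. Theorems~\ref{thm:main} and~\ref{thm:covers} give fractional packings only, and Theorem~\ref{thm:multi} treats one family of graphs.

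Section~\ref{sec:main} contains a Key Lemma and the proof of Theorem~\ref{thm:main}. The other two theorems are proved in Section~\ref{sec:covers} and the corollaries in Section~\ref{sec:cor}. Section~\ref{sec:concl} lists what remains open.

\section{Proof of the main theorem}\label{sec:main}

For a weight function $w$ on colours, we write $w(X)=\sum_{x\in X}w(x)$. By separation, a fractional packing exists if every weighting admits a colouring of at least average weight. The Key Lemma says that only the $k$ heaviest colours in each list require work.

\begin{keylem}
Let $\chi_c(G)\le k\le t$, and let $\cH$ be a $4t$-fold cover of $G$. Suppose that the following holds for every $t$-fold subcover $T$ and every nonnegative weighting $w$ of its colours. If $S$ consists of $k$ heaviest colours from each list of $T$, then $T$ has a colouring of weight at least $w(S)/(2t)$. Then $\cH$ has a fractional packing.
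\end{keylem}

\begin{proof}
Otherwise the constant vector $1/(4t)$ lies outside the convex hull of the indicator vectors of the colourings. So there is a weighting $w\colon V(H)\to\mathbb R$ under which every colouring has weight less than $w(V(H))/(4t)$. Adding a constant to all weights in one list changes both sides equally.

Let $T(v)$ consist of $t$ heaviest colours of $L(v)$, and shift the weights so that the minimum on each $T(v)$ is zero. The weights are then nonnegative on $T$ and nonpositive elsewhere. It therefore suffices to find a colouring of weight at least $w(T)/(4t)$.

If $w(S)\ge w(T)/2$, the hypothesis supplies one. If not, take any colouring of the $k$-fold subcover $S$. Its colour at $v$ is at least as heavy as each colour of $T(v)\setminus S(v)$, so its weight is at least $w(T\setminus S)/t\ge w(T)/(2t)$.
\end{proof}

Next we record how $\chi_c$ limits the density of $G$. Part~(i) below is Bernshteyn's first moment argument~\cite{Bernshteyn}, and part~(ii) is an unbalanced version of it.

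\begin{lemma}\label{lem:sparse}
Let $\chi_c(G)\le k$.
\begin{enumerate}[(i)]
\item Every subgraph of $G$ on $n$ vertices has at most $nk\ln k$ edges.
\item For every $W\subseteq V(G)$, at most $ke^k|W|$ vertices outside $W$ have $k$ or more neighbours in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a $k$-fold cover by choosing a uniformly random perfect matching for each edge, independently. Every outcome has a colouring.

For a subgraph with $n$ vertices and $f$ edges, the expected number of colourings is $k^n(1-1/k)^f$. This is at least $1$, which gives~(i).

For~(ii), let $X$ be the set of vertices in question, and fix $k$ neighbours in $W$ for each $v\in X$. A choice of one colour at each vertex of $W$ \emph{blocks} $v$ if the colours at these $k$ neighbours are matched to all $k$ colours of $v$. A fixed choice blocks $v$ with probability $k!/k^k\ge e^{-k}$, independently for different $v\in X$. Some choice always blocks no vertex, so
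$$1\le k^{|W|}(1-e^{-k})^{|X|}.$$
Hence $|X|\le e^k|W|\ln k$.
\end{proof}

The next lemma and its deletion argument follow Zhang~\cite[Lemma~3]{Zhang}, who obtained maximum degree $2^{k^2}$ for $k$-choosable graphs. For us it is essential that the exponent is linear in $k$.

\begin{lemma}\label{lem:partition}
If $\chi_c(G)\le k$, then $E(G)$ has a partition $E_1\cup E_2$ such that $E_1$ has maximum degree at most $e^{4k}$ and $E_2$ has an orientation with all out-degrees less than $k$.
\end{lemma}

\begin{proof}
Put $D=e^{4k}$. Consider a subgraph $F$ on $n\ge1$ vertices, and let $U$ be its set of vertices of degree greater than $D$. By Lemma~\ref{lem:sparse}(i), $|U|\le2k^2n/D$. By Lemma~\ref{lem:sparse}(ii), the number of vertices that lie in $U$ or have at least $k$ neighbours in $U$ is at most
$$2ke^k|U|\le4k^3e^{-3k}n<n.$$
So $F$ has a vertex $v\notin U$ with fewer than $k$ neighbours in $U$.

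Start with $F=G$ and repeatedly delete such a vertex $v$. Put its edges to $U$ in $E_2$, oriented away from $v$, and put its other current edges in $E_1$. The bound on the out-degrees is immediate. A vertex receives edges of $E_1$ only after its degree in $F$ has dropped to at most $D$, so it receives at most $D$ of them.
\end{proof}

We now construct a random colouring. The edges of $E_1$ are handled by distributing colours at random among independent sets, a classical device~\cite{Alon} that was used for packings in~\cite{CCDK}. On an edge of $E_2$, the tail always gives way to the head.

\begin{lemma}\label{lem:random}
Let $\chi_c(G)\le k$, let $T$ be a $64k$-list-assignment, and let $S(v)\subseteq T(v)$ have size $k$ for every $v$. There is a random proper $T$-colouring $\psi$ such that $\Pr(\psi(v)=c)\ge1/(16k)$ for every $v$ and every $c\in S(v)$.
\end{lemma}

\begin{proof}
Take $E_1$ and the oriented set $E_2$ from Lemma~\ref{lem:partition}. Out-neighbours will always refer to $E_2$. Fix a partition of $V(G)$ into independent sets $V_1,\dots,V_k$.

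Independently for each colour $c$, \emph{reserve} $c$ with probability $1/2$, and in that case assign it to a uniformly random set $V_j$. A vertex $v\in V_j$ \emph{claims} the colours of $S(v)$ that are assigned to $V_j$. Adjacent vertices never claim the same colour.

Call $v$ \emph{poor} if $T(v)$ has fewer than $16k$ unreserved colours. By Hoeffding's inequality, this has probability at most $\exp(-2(16k)^2/(64k))=e^{-8k}$. Call $v$ \emph{active} if it claims exactly one colour and no edge of $E_1$ joins it to a poor vertex. For $c\in S(v)$, the union bound gives
\begin{equation}\label{eq:active}
\Pr(v\text{ is active and claims }c)\ \ge\ \frac1{2k}\Bigl(1-\frac{k-1}{2k}\Bigr)-e^{4k}e^{-8k}\ \ge\ \frac1{8k}.
\end{equation}

Condition on all choices made so far, and define sublists $T'(v)$. If $v$ is not poor, let $T'(v)$ be the set of unreserved colours in $T(v)$. If $v$ is poor, obtain $T'(v)$ from $T(v)$ by deleting the colours claimed by its active out-neighbours. In both cases $|T'(v)|\ge16k$, and $T'(v)$ contains no colour claimed by an active out-neighbour of $v$.

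Since $\chi_\ell(G)\le k$, we can choose $15k$ pairwise disjoint proper $T'$-colourings one after another. Let $\varphi$ be a uniformly random one of them. Obtain $\psi$ from $\varphi$ by switching each active vertex $v$ to its claimed colour $c$, unless some out-neighbour $u$ of $v$ has $\varphi(u)=c$.

We check that $\psi$ is proper on an edge $uv$. This is clear if neither end is switched or if both are. Suppose that $v$ is switched to $c$ and $u$ is not switched.
\begin{itemize}
\item If $uv\in E_1$, then $u$ is not poor. So $\varphi(u)$ is unreserved, whereas $c$ is reserved.
\item If $u$ is an out-neighbour of $v$, then $\varphi(u)\ne c$ by the switching rule.
\item If $v$ is an out-neighbour of $u$, then $c\notin T'(u)$.
\end{itemize}

Finally, let $v$ be active with claim $c$. Each of its fewer than $k$ out-neighbours has colour $c$ in at most one of the $15k$ colourings. So $v$ is switched with conditional probability at least $14/15$. Together with~\eqref{eq:active}, this proves the lemma.
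\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=\chi_c(G)$ and $t=64k$, and let $\cH$ be the cover of a $4t$-list-assignment. Its $t$-fold subcovers come from $t$-list-assignments. Given $T$, $w$ and $S$ as in the Key Lemma, the colouring from Lemma~\ref{lem:random} has expected weight at least $w(S)/(16k)\ge w(S)/(2t)$. So $\cH$ has a fractional packing.
\end{proof}

\section{General correspondence-covers}\label{sec:covers}

In a general cover, colours have no global names and cannot be reserved as above. Instead we find a heavy partial colouring and thin it until it extends. We use disjoint copies of a cover to turn colourings into partial colourings, an idea from the study of partial DP-colouring by Kaul, Mudrock and Pelsmajer~\cite{KMP}. Applying it separately to each dyadic range of ranks would lose a factor $\log k$. The point of the next lemma is that distant ranges can be combined.

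\begin{lemma}\label{lem:partial}
Let $\chi_c(G)\le k=2^J-1$. Suppose that $G$ has maximum degree $\Delta\le Mk$, where $M\ge2$, and put $g=\lceil\log_2M\rceil+2$. Every $k$-fold cover $S$ of $G$ with nonnegative weights $w$ has a partial colouring of weight at least $w(S)/(48kg)$.
\end{lemma}

\begin{proof}
Order each list by decreasing weight. For $0\le j<J$, let $S_j(v)$ consist of the colours in positions $2^j,\dots,2^{j+1}-1$, and let $a_j(v)$ be the least weight among them. Then
\begin{equation}\label{eq:dyadic}
w(S(v))\le a_0(v)+\sum_{j=1}^{J-1}2^ja_{j-1}(v)\le3\sum_{j=0}^{J-1}2^ja_j(v).
\end{equation}

Fix $j$ and put $s=2^j$. We remove one colour from each list of $S_j$ in each of $\lceil s/2\rceil$ rounds. At the start of a round, every list has more than $s/2$ colours. Take $\lceil2k/s\rceil$ disjoint copies of the remaining cover and merge the lists belonging to the same vertex. The result has lists of size at least $k$, so it has a colouring. Splitting this colouring by copies gives $\lceil2k/s\rceil$ partial colourings which together use exactly one colour at each vertex. These are the colours we remove.

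In total we obtain at most $\lceil s/2\rceil\lceil2k/s\rceil\le2k$ pairwise disjoint partial colourings. Add empty sets until there are $4k$, and let $I_j$ be a uniformly random one. Each colour belongs to $I_j$ with probability at most $1/(4k)$, and $I_j$ meets each list with probability
$$p_j=\frac{\lceil2^{j-1}\rceil}{4k},\qquad\text{where}\qquad\frac{2^j}{8k}\le p_j\le\frac{2^j}{4k}.$$

Choose the sets $I_j$ independently. Discard $x\in I_j$ if it has a neighbour in the cover graph that lies in some $I_i$ with $i\le j-g$. The probability that these sets $I_i$ meet a given list is at most
$$b_j:=\sum_{0\le i\le j-g}p_i\le\frac{2^{j-g}}{2k}\le\frac1{16}.$$
So the probability that $I_j$ has a colour at $v$ which is discarded because of its own list is at most $p_j/16$. The edges between two lists form a matching, so the corresponding probability for neighbouring lists is at most
$$\frac{\Delta b_j}{4k}\le\frac{M}{2^g}\cdot\frac{2^j}{8k}\le\frac{p_j}4.$$
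Thus $I_j$ retains a colour at $v$ with probability at least $p_j/2\ge2^j/(16k)$.

Independently choose a uniformly random residue class modulo $g$. The retained colours from all $I_j$ with $j$ in that class form a partial colouring. By~\eqref{eq:dyadic}, its expected weight is at least
$$\frac1g\sum_v\sum_j\frac{2^ja_j(v)}{16k}\ge\frac{w(S)}{48kg}.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
We may assume $\Delta\ge1$. Choose $k=2^J-1$ with $\chi_c(G)\le k<2\chi_c(G)$. Define $g$ as in Lemma~\ref{lem:partial} and put $t=2\lceil50k\sqrt{Mg}\rceil$. Since $g\le2M$ and $\Delta\le Mk$, we have
\begin{equation}\label{eq:t}
t\ge48kg,\qquad t^2\ge192kg\Delta,\qquad t\ge100\sqrt\Delta.
\end{equation}
We verify the hypothesis of the Key Lemma for an arbitrary $4t$-fold cover. Given $T$, $w$ and $S$, let $I\subseteq S$ be the partial colouring from Lemma~\ref{lem:partial}.

Sample each vertex coloured by $I$ independently with probability $\rho=\min\{1,t/(4\Delta)\}$. Call a vertex of $G$ \emph{overloaded} if it has more than $t/2$ sampled neighbours. Let $I'$ be the restriction of $I$ to the sampled vertices with no overloaded neighbour.

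Condition on a vertex $v$ being sampled. A neighbour of $v$ is overloaded only if at least $t/2$ of its other neighbours are sampled. The expected number of these is at most $t/4$. By Chernoff's bound and~\eqref{eq:t}, the probability that $v$ has an overloaded neighbour is at most $\Delta e^{-t/12}\le1/2$. Also, \eqref{eq:t} gives $\rho t\ge48kg$. Hence some outcome satisfies
$$w(I')\ge\frac{\rho\,w(S)}{96kg}\ge\frac{w(S)}{2t}.$$

Every vertex has at most $t/2$ neighbours coloured by $I'$, because an overloaded vertex has none. So each uncoloured vertex has at least $t/2\ge k$ colours of $T$ that are compatible with $I'$. As $\chi_c(G)\le k$, we can extend $I'$ to a colouring of $T$, and this does not decrease its weight. The Key Lemma gives $\chi_c^\bullet(G)\le4t$.
\end{proof}

The cover used for Theorem~\ref{thm:multi} comes from the middle layers of the hypercube. It exploits the familiar fact that their natural edge labelling is a strong edge-colouring.

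\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Write the vertices of $K_{r*q}$ as pairs $(j,a)\in[r]\times[q]$, two of them being adjacent when their second coordinates differ.

Put $h=\lfloor r/2\rfloor$. Let $B_0$ be the graph whose \emph{nodes} are the subsets of $[r]$ of size $h$ or $h+1$. Whenever $|A|=h$ and $j\notin A$, join $A$ and $A\cup\{j\}$ by an edge with label $j$. Each label occurs $f=\binom{r-1}{h}\le2^{r-1}$ times, and the number of nodes is
$$\frac{fr}{r-h}+\frac{fr}{h+1}\le4f.$$
The labelling has two properties.
\begin{enumerate}[(a)]
\item For each edge $e$ and each label $j'$, exactly one edge with label $j'$ meets $e$, where $e$ is considered to meet itself. Indeed, the labels at $A$ are the elements of $[r]\setminus A$, and those at $A\cup\{j\}$ are the elements of $A\cup\{j\}$.
\item Every set of edges with distinct labels is a forest, since a cycle uses each label an even number of times.
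\end{enumerate}

Let $B$ consist of $b=\lfloor n/(4f)\rfloor$ disjoint copies of $B_0$. Since $n\ge4f$, we have $n/8<bf\le n/4$. Give the vertex $(j,a)$ the list of all pairs $(e,a)$ in which $e$ is an edge of $B$ with label $j$. For $a\ne a'$, match $(e,a)$ with $(e',a')$ whenever $e$ meets $e'$. By~(a), this defines a $bf$-fold cover of $K_{r*q}$.

A colouring of this cover selects, for each $a\in[q]$, a set $F_a$ of $r$ edges with distinct labels. By~(b), $F_a$ spans at least $r+1$ nodes. For $a\ne a'$, the sets $F_a$ and $F_{a'}$ have no node in common. Thus
$$q(r+1)\le4bf\le n=qr,$$
which is impossible. So $\chi_c(K_{r*q})>bf>n/8$. The bound by twice the degeneracy~\cite{CCDK} gives $\chi_c^\star(K_{r*q})\le2n<16\,\chi_c(K_{r*q})$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:flex}]
Put $m_0=\chi_\ell^\bullet(G)$, so that $m_0\le m$ by Theorem~\ref{thm:main}. Choose a uniformly random sublist of size $m_0$ at each vertex, and then sample from a fractional packing of these sublists. Each vertex receives each of its colours with probability $(m_0/m)(1/m_0)=1/m$.
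\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
As $G$ is regular, Lemma~\ref{lem:sparse}(i) gives $\Delta\le2k\ln k$. Theorem~\ref{thm:covers} therefore applies with $M\le2\ln k$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The following questions lie between our results and the Correspondence Packing Conjecture.

\begin{enumerate}[(1)]
\item Is $\chi_\ell^\star(G)=O(\chi_c(G))$ for every graph $G$? In Lemma~\ref{lem:random}, a claim is rarely blocked by an out-neighbour. An integral version must succeed at all vertices simultaneously, although the in-degrees in $E_2$ are unbounded.
\item Is $\chi_c^\bullet(G)=O(\chi_c(G))$, at least for regular graphs? The main loss in Theorem~\ref{thm:covers} comes from thinning the partial colouring before extending it. It would also be interesting to replace the maximum degree in that theorem by the degeneracy.
\item For how large $r$, as a function of $n=rq$, does $\chi_c(K_{r*q})$ remain linear in $n$? Does the conjecture hold for all complete multipartite graphs?
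\end{enumerate}

\end{document}
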